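\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb Z}
\newcommand{\XX}{\mathscr X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\XA}{\underline X,\underline A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\w}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\par\vspace{3mm}{\bf #1}\ }
\newcommand{\pf}{\par\vspace{2mm}{\it Proof}\ \ }
\newcommand{\epf}{\hfill$\Box$\par}

\begin{document}
\title{The Integral Cohomology Algebra of Arbitrary\\ Polyhedral Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the cohomology ring of the polyhedral product of arbitrary CW-pairs over the
integers, or over any principal ideal domain, with no freeness, splitting or finiteness
assumption. The answer is the cohomology of a twisted diagonal tensor product, whose
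differential depends only on the long exact homology sequences of the pairs. For a pair of
finite type, the twisting can be omitted for all simplicial complexes exactly when its long
exact sequence splits. We also prove that two finite pairs give the same rings in all
polyhedral products if and only if their character coalgebras are isomorphic. As an
application, we give two pairs with the same long exact sequences, cup products and Steenrod
operations, for all coefficients, whose polyhedral products have different integral
cohomology rings.
\end{abstract}

\begin{center}{\bf Table of Contents}\end{center}

Section 1\, Introduction

Section 2\, Character Chain Complex

Section 3\, Character Coproduct

Section 4\, Homology and Cohomology Group

Section 5\, Cohomology Algebra

Section 6\, Split Pairs

Section 7\, Complete Invariant

\section{Introduction}

Let $K$ be a simplicial complex on $[m]$, with ghost vertices allowed, and let
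$(\XA)=\{(X_k,A_k)\}_{k=1}^m$ be CW-pairs. Their polyhedral product is
$$\ZZ(K;\XA)=\bigcup_{\tau\in K}\ \prod_{k\in\tau}X_k\times\prod_{k\notin\tau}A_k
\ \subset\ X_1\times\cdots\times X_m .$$
Moment-angle complexes and Davis--Januszkiewicz spaces are the standard examples, and a basic
problem is to express the cohomology ring in terms of $K$ and of the pairs.

The integral ring is known for $(D^2,S^1)$ by Franz and Baskakov--Buchstaber--Panov, and for
$(D^1,S^0)$ by Cai; see \cite{F} for these results and for cochain models. Bendersky and
Grbi\'c \cite{BG} gave models for the pairs $(CX,X)$, and F\'elix and Tanr\'e \cite{FT} gave
rational models for nilpotent pairs. Bahri, Bendersky, Cohen and Gitler \cite{B1} described
the cup product of any polyhedral product by maps between polyhedral smash products.

The closest earlier work is that of Zheng \cite{Z1,Z2}. Let $i\colon H_*(A)\to H_*(X)$ be
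induced by inclusion, and call $(X,A)$ {\it homology split} if $\ker i$, ${\rm im}\,i$ and
${\rm coker}\,i$ are free. For such pairs he expressed the ring as a diagonal tensor product,
with underlying group
\begin{equation}\label{old}
\bigoplus_{(\sigma,\omega)\in\XX_m}\w H^{*-1}(K_{\sigma,\omega})\otimes
H^*_{\sigma,\omega}(\XA).
\end{equation}
Here $\XX_m$ is the set of pairs of disjoint subsets of $[m]$,
$K_{\sigma,\omega}=\{\tau\subset\omega\mid\sigma\cup\tau\in K\}$, and the second factor is a
tensor product of kernels, cokernels and images. Bahri, Bendersky, Cohen and Gitler computed
the ring by a spectral sequence \cite{B2} and by a Cartan formula \cite{B3}, under an
equivalent strong freeness condition. They also split the polyhedral smash products of wedge
decomposable pairs, where torsion is allowed. The freeness condition is automatic over a
field. Over $\zz$ it excludes even a map of degree $2$ between spheres.

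In this paper the condition is removed. The long exact sequence of a pair consists of three
short exact sequences. We choose free resolutions $P$ of $\ker i$, ${\rm im}\,i$,
${\rm coker}\,i$, with differential $r$, and maps $\ve$ representing the three extensions.
On the side of $K$ there are three maps $\theta_k$ for each vertex $k$, which relate a
complex to the link and the deletion of $k$. Theorem 4.4 shows that the homology of every
polyhedral product is that of
$$\bigoplus_{(\sigma,\omega)\in\XX_m}\Sigma\w C_*(K_{\sigma,\omega})\otimes P^{\sigma,\omega},
\qquad d\otimes1+1\otimes r+\sum_{k,s}\theta_k^s\otimes\ve_k^s ,$$
where $s$ runs over the three extensions. In particular, the integral groups depend only on
the long exact sequences. The main result, Theorem 5.2, gives the ring. Its product is the
diagonal tensor product of \cite{Z1} plus correction terms, which are of order at most three
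in $\ve$ at each vertex.

The last two sections show that this answer is sharp in two ways. By Theorem 6.3, for a pair
of finite type the untwisted formula holds for all $K$ if and only if the three extensions
split. By Theorem 7.2, the algebraic input of Theorem 5.2, the character coalgebra, is a
complete invariant: it is recovered for a finite pair from the abstract cohomology rings of
the polyhedral products in which the pair occurs.

Over a field this invariant is just the long exact sequence with its cup products
(Theorem 6.4). Over $\zz$, Palermo \cite{P} proved that the ring of a Cartesian product is
determined by the cohomology rings of the factors with all cyclic coefficients, together with
the coefficient and Bockstein homomorphisms. Example 7.3 shows that the analogous statement
for polyhedral products is false.

\section{Character Chain Complex}

{\bf Notations and Conventions} $R$ is a principal ideal domain, the main case being $\zz$.
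Chains, (co)homology and tensor products are over $R$ unless stated otherwise. All signs
follow the Koszul rule. Products of CW-complexes carry the CW-topology. The subcomplex $A$ of
a pair may be empty. Finite type means that every homology module is finitely generated.

\head{Definition 2.1} A {\it chain pair} $\CC=(C,B)$ is a free chain complex $C$, bounded
below, with a subcomplex $B$ such that $C/B$ is free. Maps and homotopies of chain pairs
preserve the subcomplexes. The tensor product is
$(C,B)\otimes(C',B')=(C\otimes C',B\otimes B')$. The singular chain pair of $(X,A)$ is
${\bf S}(X,A)=(S_*(X),S_*(A))$.

\head{Lemma 2.2} {\it A chain map of pairs which induces isomorphisms on two of
$H_*(B)$, $H_*(C)$, $H_*(C/B)$ is a homotopy equivalence of pairs.}

\pf Let $(C'',B'')$ be its mapping cone. Then $B''$ and $C''/B''$ are free and acyclic, hence
contractible. A contractible free complex is projective, so $C''\cong B''\oplus C''/B''$ as
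complexes. Thus the cone has a contraction preserving $B''$. Its components are a homotopy
inverse and the two required homotopies.\epf

\head{Definition 2.3} Let $\XX=\{\eta,\alpha,\gamma\}$, and put $\alpha^+=\eta$,
$\eta^+=\gamma$, $\gamma^+=\alpha$. For a CW-pair $(X,A)$, define
$$\begin{array}{lll}
H_*^\eta={\rm im}\,i,&H_*^\alpha={\rm coker}\,i,&H_*^\gamma=\ker i,\\[1mm]
E^\eta=H_*(A),&E^\alpha=H_*(X),&E^\gamma=H_*(X,A).
\end{array}$$
The long exact sequence of the pair consists of the extensions
\begin{equation}\label{ext}
0\to H_*^{s^+}\to E^s\to H_*^s\to0,\qquad s\in\XX,
\end{equation}
where $E^\gamma\to H_*^\gamma$ lowers degree by one. Choose graded free presentations
$$0\to G^s\stackrel r\longrightarrow F^s\stackrel\pi\longrightarrow H_*^s\to0$$
and lifts $\lambda^s\colon F^s\to E^s$ of $\pi$. Since $\lambda^sr$ has values in
$H_*^{s^+}$, we can choose
\begin{equation}\label{eps}
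\ve^s\colon G^s\to F^{s^+}\quad\mbox{with}\quad\lambda^sr+\pi\ve^s=0 .
\end{equation}
Let $P^s$ be the complex $F^s\oplus G^s$ with differential $r$, the degrees of $G^s$ being
raised by one. Extend $\ve^s$ by zero on $F^s$. It is then a map $P^s\to P^{s^+}$, of degree
$-1$ for $s=\eta,\alpha$ and of degree $0$ for $s=\gamma$. Put $P=\bigoplus_sP^s$.

\head{Definition 2.4} As in \cite{Z1}, let $T$ be free on the {\it letters}
$\alpha,\beta,\gamma,\eta$, where $|\beta|=1$, the other letters have degree $0$, and
$d\beta=\gamma$. It is the sum of the chain pairs
$$T^\eta=(R\eta,R\eta),\qquad T^\alpha=(R\alpha,0),\qquad
T^\gamma=(R\beta\oplus R\gamma,R\gamma).$$
Define $\theta^s\colon T^s\to T^{s^+}$ by
$$\theta^\alpha(\alpha)=\eta,\qquad\theta^\eta(\eta)=\gamma,\qquad
\theta^\gamma(\beta)=-\alpha,\qquad\theta^\gamma(\gamma)=0 .$$
The {\it character chain pair} $\CC(X,A)=(C,B)$ is the diagonal tensor product
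$C=T\otimes_\XX P=\bigoplus_sT^s\otimes P^s$, with
$B=\eta\otimes P^\eta\oplus\gamma\otimes P^\gamma$ and with the twisted differential
$$d\otimes1+1\otimes r+t,\qquad t=\sum_s\theta^s\otimes\ve^s .$$
Omitting tensor signs and the index of $\ve$, this is
$$\begin{array}{ll}
d(\eta x)=\eta\,rx+\gamma\,\ve x,&d(\gamma x)=\gamma\,rx,\\[1mm]
d(\alpha x)=\alpha\,rx+\eta\,\ve x,\quad&d(\beta x)=\gamma x-\beta\,rx-\alpha\,\ve x .
\end{array}$$
We have $d^2=0$, because $r$ and $\ve$ vanish on the modules $F^s$ and take values in them.

\vspace{2mm}
The next theorem says that a pair is determined at the chain level by its long exact
sequence. It is the chain analogue of the classification of extensions in $KK$-theory by
Bonkat and by Meyer and Nest \cite{MN}, which also uses resolutions of length one.

\head{Theorem 2.5} {\it For every CW-pair there is a homotopy equivalence of pairs
$\phi\colon\CC(X,A)\to{\bf S}(X,A)$.}

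\pf We define $\phi$ on bases. For $x\in F^\eta$, let $\phi(\eta x)$ be a cycle of $A$
representing $\lambda^\eta x$. For $x\in F^\alpha$, let $\phi(\alpha x)$ be a cycle of $X$
representing $\lambda^\alpha x$. For $x\in F^\gamma$, let $\phi(\beta x)$ be a relative cycle
representing $\lambda^\gamma x$, and put $\phi(\gamma x)=d\phi(\beta x)$. This cycle
represents $\pi x\in H_*(A)$.

For $x\in G^\eta$, the cycle $\phi(\eta\,rx+\gamma\,\ve x)$ bounds in $A$ by (\ref{eps}). Let
$\phi(\eta x)$ be a chain of $A$ with this boundary. For $x\in G^\alpha$, the cycle
$\phi(\alpha\,rx+\eta\,\ve x)$ bounds in $X$, and we define $\phi(\alpha x)$ in the same way.
For $x\in G^\gamma$, the relative cycle $\phi(\beta\,rx+\alpha\,\ve x)$ is zero in
$H_*(X,A)$. So it equals $a-db$ with $a\in S_*(A)$ and $b\in S_*(X)$. Put
$\phi(\gamma x)=a$ and $\phi(\beta x)=b$. Then $db=\phi(d(\beta x))$ and
$da=\phi(\gamma\,rx)$. Hence $\phi$ is a chain map of pairs.

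Consider the exact sequences of complexes
$$0\to\gamma P^\gamma\to B\to\eta P^\eta\to0,\qquad
0\to\alpha P^\alpha\to C/B\to\beta P^\gamma\to0 .$$
Their connecting maps vanish, since the elements of $\eta F^\eta$ and $\beta F^\gamma$ lift
to cycles. By construction, $\phi$ maps the resulting short exact homology sequences to
(\ref{ext}) for $s=\eta,\gamma$, by the identity on the end terms. The five lemma and
Lemma 2.2 finish the proof.\epf

\section{Character Coproduct}

{\bf Definition 3.1} Let $\Delta$ be the Alexander--Whitney coproduct. A {\it model} of
$(X,A)$ is a chain pair $\CC$ with a chain map $\psi\colon\CC\to\CC\otimes\CC$, such that
$(\phi\otimes\phi)\psi\simeq\Delta\phi$ for some homotopy equivalence
$\phi\colon\CC\to{\bf S}(X,A)$. Two objects $(\CC,\psi)$ and $(\CC',\psi')$ are
{\it isomorphic} if some homotopy equivalence of pairs commutes with the coproducts up to a
homotopy of pairs. The isomorphism class of the models of $(X,A)$ is its
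{\it character coalgebra}.

\vspace{2mm}
The cellular chain pair, with a cellular approximation of the diagonal of pairs, is a model.
By Theorem 2.5, so is $\CC(X,A)$ with $\psi=(\phi'\otimes\phi')\Delta\phi$, where $\phi'$ is
a homotopy inverse of $\phi$. We now put this $\psi$ in a normal form.

\head{Definition 3.2} The {\it universal coproduct} $\psi_T\colon T\to T\otimes T$ is
$$\begin{array}{l}
\psi_T(\eta)=\eta\eta+\eta\gamma+\gamma\eta+\gamma\gamma,\qquad
\psi_T(\gamma)=\gamma\gamma+\gamma\eta+\eta\gamma,\\[1mm]
\psi_T(\beta)=\beta\gamma+\beta\eta+\eta\beta+\alpha\alpha+\alpha\eta+\eta\alpha,\\[1mm]
\psi_T(\alpha)=\alpha\alpha+\alpha\eta+\eta\alpha+\eta\eta .
\end{array}$$
This is the coproduct of \cite[Definition 6.1]{Z1} with the term $\eta\eta$ deleted from the
image of $\beta$. It has $14$ nonzero components $T^s\to T^{s'}\otimes T^{s''}$. For a linear
map $\psi_P\colon P\to P\otimes P$, let $\psi_T\otimes_\XX\psi_P$ be the sum over
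$(s,s',s'')$ of the tensor products of the corresponding components.

Let $(L,\partial)$ be the complex of all linear maps of pairs $T\to T\otimes T$. Its basis
consists of the $40$ maps which send one letter to one two-letter word and the other letters
to zero, where $\eta$ and $\gamma$ must go to words in $\eta,\gamma$. Let $U$ be spanned by
the $14$ components of $\psi_T$, which are cycles. Let $V$ be spanned by the $13$ basis maps
in the table, whose boundaries are shown up to sign.
\begin{center}
\begin{tabular}{|l|l|}\hline
basis of $V$&basis of $\partial V$\\\hline
$\alpha\mapsto\beta\alpha,\ \beta\eta,\ \alpha\beta,\ \eta\beta,\ \beta\gamma,\ \beta\beta$&
$\alpha\mapsto\gamma\alpha,\ \gamma\eta,\ \alpha\gamma,\ \eta\gamma,\ \gamma\gamma,\
\gamma\beta-\beta\gamma$\\
$\gamma\mapsto\eta\eta,\ \eta\gamma,\ \gamma\eta,\ \gamma\gamma$&
$\beta\mapsto\eta\eta,\ \eta\gamma,\ \gamma\eta,\ \gamma\gamma$\\
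$\beta\mapsto\beta\alpha,\ \alpha\beta,\ \beta\beta$&
$\beta\mapsto\gamma\alpha,\ \alpha\gamma,\ \gamma\beta-\beta\gamma$\\\hline
\end{tabular}
\end{center}
The table shows that $L=U\oplus V\oplus\partial V$. Define $h\colon L\to L$ to be zero on
$U\oplus V$ and the inverse of $\partial$ on $\partial V$.

\vspace{2mm}
Everything here respects the indices $(s,s',s'')$. For $\CC=\CC(X,A)$, the graded module of
linear maps of pairs $\CC\to\CC\otimes\CC$ is
\begin{equation}\label{hom}
\bigoplus_{s,s',s''}L^s_{s',s''}\otimes\Hom(P^s,P^{s'}\otimes P^{s''}),
\end{equation}
and $h$ acts on its first factors. On this module put
$$\delta f=(t\otimes1+1\otimes t)f-(-1)^{|f|}ft .$$

\head{Theorem 3.3} {\it For every CW-pair there is a linear map
$\psi_P\colon P\to P\otimes P$ such that $\CC(X,A)$ is a model with the coproduct
\begin{equation}\label{normal}
\psi=z-h\delta z+(h\delta)^2z-(h\delta)^3z,\qquad z=\psi_T\otimes_\XX\psi_P .
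\end{equation}
The components of $\psi_P$ have degree $0$, except that those from $P^\gamma$ to
$P^\alpha\otimes P^\alpha$, $P^\alpha\otimes P^\eta$, $P^\eta\otimes P^\alpha$ have degree
$1$.}

\pf The argument is that of the homological perturbation lemma. The differential of
(\ref{hom}) is $D=\partial+\rho+\delta$, where $\rho$ is induced by $r$ and acts only on the
second factors. Define the weight of a component to be the number of factors $G^s$ in its
target minus the number in its source. Weights lie between $-1$ and $2$. The operators
$\partial$ and $h$ preserve weight, while $\rho$ and $\delta$ lower it by one.

Start with any coproduct $\psi$ making $\CC(X,A)$ a model, and replace it by the homotopic
map $\psi-Dh\psi$. The new $\partial V$-component is that of $-(\rho+\delta)h\psi$, so its
highest weight is smaller than before. After four such steps it is zero.

Now $\psi=z+v$, with first factors in $U$ and $V$ respectively. We have $h\partial\psi=v$ and
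$h\rho\psi=0$. So $hD\psi=0$ gives $\psi=z-h\delta\psi$. Since $(h\delta)^4=0$, iteration
gives (\ref{normal}). Finally, $U$ has at most one basis element for each $(s,s',s'')$, so
$z$ has the stated form, and $|z|=0$ gives the degrees.\epf

\section{Homology and Cohomology Group}

{\bf Definition 4.1} For chain pairs $\CC_k=(C_k,B_k)$, $k\in[m]$, let
$\ZZ(K;\underline\CC)$ be the subcomplex of $C_1\otimes\cdots\otimes C_m$ which is the sum,
over $\tau\in K$, of the tensor products having the factor $C_k$ for $k\in\tau$ and $B_k$ for
$k\notin\tau$. Write $\underline{\bf S}$ for the sequence of pairs ${\bf S}(X_k,A_k)$.

\vspace{2mm}
Part (2) of the following lemma is the argument used by Franz \cite{F} for moment-angle
complexes.

\head{Lemma 4.2} {\it {\rm(1)} Homotopic maps of chain pairs induce homotopic maps on
$\ZZ(K;-)$.

{\rm(2)} The shuffle map $\ZZ(K;\underline{\bf S})\to S_*(\ZZ(K;\XA))$ is a chain homotopy
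equivalence and a map of coalgebras.}

\pf (1) Change one factor at a time. If $g$ is a homotopy of pairs in the $k$-th factor, then
its tensor product with the maps in the other factors preserves the term of each $\tau$.

(2) The shuffle map is a natural map of coalgebras and a quasi-isomorphism for Cartesian
products \cite[Section 17]{EM}. This proves the multiplicative assertion, and the additive
one when $K$ has one maximal face. Otherwise write $K=K_1\cup K_2$ with smaller subcomplexes.
The chain complexes involved are spanned by subsets of a common basis, so
$$\ZZ(K_1;\underline{\bf S})\cap\ZZ(K_2;\underline{\bf S})=\ZZ(K_1\cap K_2;\underline{\bf S}).$$
Compare the two Mayer--Vietoris sequences and use induction on the number of faces. A
quasi-isomorphism of free complexes is a homotopy equivalence.\epf

\head{Definition 4.3} Let $P_k^s,\ve_k^s$ be the data of Definition 2.3 for $(X_k,A_k)$. For
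$(\sigma,\omega)\in\XX_m$, put
$$P^{\sigma,\omega}=P_1^{s_1}\otimes\cdots\otimes P_m^{s_m},\qquad
s_k=\left\{\begin{array}{ll}\alpha&\mbox{if }k\in\sigma,\\
\gamma&\mbox{if }k\in\omega,\\ \eta&\mbox{otherwise.}\end{array}\right.$$
Let $\Sigma\w C_*(K_{\sigma,\omega})$ be the augmented simplicial chain complex with a face
$\tau$ in degree $|\tau|$. It is zero if $\sigma\notin K$. Define maps on these complexes as
follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
map&defined for&target&image of $\tau\in K_{\sigma,\omega}$\\\hline
$\theta_k^\alpha$&$k\in\sigma$&$K_{\sigma\setminus k,\,\omega}$&$\tau$\\
$\theta_k^\eta$&$k\notin\sigma\cup\omega$&$K_{\sigma,\,\omega\cup k}$&$\tau$\\
$\theta_k^\gamma$&$k\in\omega$&$K_{\sigma\cup k,\,\omega\setminus k}$&
$(-1)^{|\{j\in\tau\mid j\leqslant k\}|}(\tau\setminus k)$ if $k\in\tau$, else $0$\\\hline
\end{tabular}
\end{center}
The {\it twisted diagonal tensor product} is the complex
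$$M(K)=\bigoplus_{(\sigma,\omega)\in\XX_m}\Sigma\w C_*(K_{\sigma,\omega})\otimes
P^{\sigma,\omega},\qquad
d\otimes1+1\otimes r+\sum_{k=1}^m\theta_k^{s_k}\otimes\ve_k^{s_k},$$
where $\ve_k^{s_k}$ acts on the $k$-th factor. The same module without the last sum in its
differential is the {\it untwisted} complex $M^0(K)$.

\head{Theorem 4.4} {\it For all $K$ and all CW-pairs, $M(K)$ is chain homotopy equivalent to
$S_*(\ZZ(K;\XA))$. In particular, the homology and cohomology of $\ZZ(K;\XA)$, with
coefficients in any $R$-module, depend only on $K$ and on the isomorphism classes of the long
exact homology sequences of the pairs over $R$.}

\pf Take $\CC_k=\CC(X_k,A_k)$. By Theorem 2.5 and Lemma 4.2, it suffices to identify
$\ZZ(K;\underline\CC)$ with $M(K)$. In $C_1\otimes\cdots\otimes C_m$, move all letters to the
left. Consider the word with $\alpha$ in the positions $\sigma$, $\beta$ in the positions
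$\tau$, $\gamma$ in the positions $\omega\setminus\tau$, and $\eta$ elsewhere. Its
coefficient module is $P^{\sigma,\omega}$. It occurs in $\ZZ(K;\underline\CC)$ exactly when
$\sigma\cup\tau\in K$, and we identify it with the face $\tau$ of $K_{\sigma,\omega}$, as in
\cite[Theorem 4.7]{Z1}. The rule $d\beta=\gamma$ becomes the simplicial boundary, and
$\theta^s$ applied to the $k$-th letter becomes $\theta_k^s$.

The data of Definition 2.3 are chosen from the long exact sequence alone. This proves the
last assertion.\epf

\head{Example 4.5} Let $R=\zz$, $p\geqslant2$, and let $X$ be the mapping cylinder of a map
$A=S^2\to S^2$ of degree $p$. Both $H_*(A)$ and $H_*(X)$ are free, but $H_2^\alpha=\zz/p$ and
the extension $E^\alpha$ does not split. Let $a$ generate $H_2(A)$ and $x$ generate $H_2(X)$.
If $K$ is two points, Theorem 4.4 gives
$$H_4(\ZZ(K;X,A))=\langle aa,ax,xa\mid aa=p\,ax=p\,xa\rangle\cong\zz\oplus\zz/p ,$$
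whereas $H_4(M^0(K))\cong\zz\oplus\zz/p\oplus\zz/p$.

\section{Cohomology Algebra}

Given models $(\CC_k,\psi_k)$, let $\Psi$ be $\psi_1\otimes\cdots\otimes\psi_m$ followed by
the permutation
$\bigotimes_k(C_k\otimes C_k)\cong(\bigotimes_kC_k)\otimes(\bigotimes_kC_k)$. It sends the
term of a face $\tau$ into the tensor square of that term. So it is a coproduct on
$\ZZ(K;\underline\CC)$.

\head{Theorem 5.1} {\it For any models of the pairs and any commutative $R$-algebra
$\Lambda$, there is an isomorphism of graded $\Lambda$-algebras
$$H^*(\ZZ(K;\XA);\Lambda)\cong H^*\big(\Hom(\ZZ(K;\underline\CC),\Lambda)\big),$$
where the product on the right is dual to $\Psi$. It is natural for inclusions of simplicial
complexes on $[m]$.}

\pf Let $\phi_k$ be as in Definition 3.1. By Lemma 4.2(1), their tensor product is a homotopy
equivalence $\phi\colon\ZZ(K;\underline\CC)\to\ZZ(K;\underline{\bf S})$. By the same lemma,
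$\bigotimes_k(\phi_k\otimes\phi_k)\psi_k$ and $\bigotimes_k\Delta\phi_k$ are homotopic as maps
$$\ZZ(K;\underline\CC)\to\ZZ(K;\underline{{\bf S}\otimes{\bf S}}).$$
Compose them with the permutation map into
$\ZZ(K;\underline{\bf S})\otimes\ZZ(K;\underline{\bf S})$. This shows that $\phi$ commutes
with the coproducts up to homotopy. Now use Lemma 4.2(2) and apply $\Hom(-,\Lambda)$. Both
comparison maps commute with inclusions of simplicial complexes.\epf

\vspace{2mm}
Write $\psi_K$ for the restriction of $\psi_T^{\otimes m}$ to the span of the words in the
proof of Theorem 4.4. This is a coproduct on $\bigoplus\Sigma\w C_*(K_{\sigma,\omega})$ which
depends only on $K$.

\head{Theorem 5.2} {\it Let $K$ be any simplicial complex on $[m]$, let $(X_k,A_k)$ be any
CW-pairs, and let $\Lambda$ be a commutative $R$-algebra. Then
$$H^*(\ZZ(K;\XA);\Lambda)\cong H^*\big(\Hom(M(K),\Lambda)\big)$$
as graded algebras, where the product is dual to the coproduct
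$$\Psi=\bigotimes_{k=1}^m\ \sum_{n=0}^3(-h\delta_k)^n\,(\psi_T\otimes_\XX\psi_{P_k})$$
of $M(K)$. The part of $\Psi$ containing no $\ve_k$ is
$\psi_K\otimes_{\XX_m}(\psi_{P_1}\otimes\cdots\otimes\psi_{P_m})$.}

\pf Apply Theorem 5.1 to the models of Theorem 3.3, and identify $\ZZ(K;\underline\CC)$ with
$M(K)$ as in Theorem 4.4. The terms with $n=0$ in every factor give the last formula, after
the letters are moved to the left.\epf

\vspace{2mm}
For pairs of finite type, every $P_k$ can be taken finitely generated in each degree. The
product is then computed by multiplying two dual words position by position, and deleting
each word in which the positions of $\alpha$ and $\beta$ together form a non-face of $K$.

\section{Split Pairs}

{\bf Definition 6.1} A CW-pair is {\it split} if the three extensions (\ref{ext}) split. No
freeness is required.

\vspace{2mm}
Homology split pairs are split. So are $(CX,X)$, $(X,*)$ and the wedge decomposable pairs of
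\cite{B3}, whatever their torsion.

\head{Theorem 6.2} {\it If all the pairs are split, then the cohomology algebra of
$\ZZ(K;\XA)$ is that of $M^0(K)$, with a coproduct
$\psi_K\otimes_{\XX_m}(\psi_{P_1}\otimes\cdots\otimes\psi_{P_m})$.}

\pf Take $\lambda^s$ to be $\pi$ followed by a section. Then we may take $\ve^s=0$, so that
every $\delta_k$ vanishes in Theorem 5.2.\epf

\vspace{2mm}
For homology split pairs of finite type we can take $P^s=H_*^s$. This recovers (\ref{old})
and the product of \cite[Theorem 6.9]{Z1}, with one term fewer in the universal coproduct.
The next theorem gives the exact range of the untwisted formula. Note that $H_*(M^0(K))$ does
not depend on the chosen resolutions.

\head{Theorem 6.3} {\it For a CW-pair $(X,A)$ of finite type, the following are equivalent.

{\rm(1)} $(X,A)$ is split.

{\rm(2)} $H_*(\ZZ(K;X,A))\cong H_*(M^0(K))$ as graded modules for every $K$.

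{\rm(3)} This holds for three complexes: one ghost vertex, one point, and two points.}

\pf Theorem 6.2 gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Assume (3). We
may suppose that $R$ is not a field.

The first two complexes give $H_*(A)\cong H_*^\gamma\oplus H_*^\eta$ and
$H_*(X)\cong H_*^\eta\oplus H_*^\alpha$. Miyata's theorem \cite{M} says that a short exact
sequence of finitely generated modules over a commutative noetherian ring splits if its
middle term is isomorphic to the sum of its ends. So we may take $\ve^\eta=\ve^\alpha=0$.
Write $\ve=\ve^\gamma$, and choose the presentations of finite type with $r$ diagonal.

Now $\CC(X,A)=(P^\eta,P^\eta)\oplus(C',P^\gamma)$. The map
$$C'\to P^\alpha,\qquad\alpha x\mapsto x,\quad\gamma x\mapsto\ve x,\quad\beta x\mapsto0$$
is a homotopy equivalence, since it is the identity on the subcomplex $\alpha P^\alpha$,
whose quotient is acyclic. It restricts to $\ve$ on $P^\gamma$.

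Let $K$ be two points. Then $\ZZ(K;-,-)$ is additive in each pair, and so $M(K)$ has four
summands. The three which involve $(P^\eta,P^\eta)$ have the same homology as in $M^0(K)$.
The fourth is equivalent to the cone of
$$g=(\ve\otimes1,-1\otimes\ve)\colon P^\gamma\otimes P^\gamma\to
(P^\alpha\otimes P^\gamma)\oplus(P^\gamma\otimes P^\alpha).$$
In $M^0(K)$ it is equivalent to the cone of the zero map. Finitely generated modules can be
cancelled, so these two cones have isomorphic homology. The same is then true with
coefficients in $R/a$, for every $a\neq0$. Comparing lengths in the long exact sequences of
the cones shows that $g$ induces zero with these coefficients. Thus the image of $g$ in
homology over $R$ is divisible by every $a\ne0$, and is zero.

Take basis elements $x\in G^\gamma$ and $y\in F^\gamma$ with $rx=ay$. The cycle
$x\otimes y-(-1)^{|y|}y\otimes x$ is sent by $\ve\otimes1$ to $\ve x\otimes y$. The
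K\"unneth map is injective, so $\pi\ve x\otimes\pi y=0$ in $H_*^\alpha\otimes H_*^\gamma$.
Since $\pi y$ generates a direct summand $R/a$, we get $\pi\ve x\in aH_*^\alpha$. This holds
for every basis element $x$, and so the extension $E^\gamma$ splits.\epf

\head{Theorem 6.4} {\it Two homology split pairs of finite type have isomorphic character
coalgebras if and only if there is an isomorphism of their long exact cohomology sequences
which preserves the cup products of $H^*(X)$ and $H^*(A)$ and the product
$H^*(X,A)\otimes H^*(X)\to H^*(X,A)$. Over a field this applies to all pairs of finite type.}

\pf The condition is clearly necessary. For the converse take $P^s=H_*^s$, so that
$\CC=\CC(X,A)$ is a sum of shifts of $T^\eta,T^\alpha,T^\gamma$. The homotopy classes of maps
from these three pairs to a chain pair $(C',B')$ are $H_0(B')$, $H_0(C')$ and $H_1(C'/B')$
respectively. The same modules classify the maps between the corresponding long exact
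sequences. Hence homotopy classes of maps out of $\CC$ correspond bijectively to maps of long
exact sequences.

It follows that the dual of the given isomorphism is induced by a homotopy equivalence of
pairs, and that compatibility with the coproducts can be checked on long exact sequences. On
$H_*(B)$ and $H_*(C)$ it holds by hypothesis. For the relative term, it suffices to know that
$$H_*(C\otimes C,B\otimes B)\to
H_{*-1}(B\otimes B)\oplus H_*((C/B)\otimes C)\oplus H_*(C\otimes(C/B))$$
is injective. Indeed, after this map the relative coproduct is determined by the coproduct of
$A$ and the dual of the relative product, using graded commutativity for the last component.
The kernel of the first component is
$(H_*^\alpha\otimes H_*^\alpha)\oplus(H_*^\alpha\otimes H_*^\eta)\oplus
(H_*^\eta\otimes H_*^\alpha)$, and this injects into the other two.\epf

\section{Complete Invariant}

By Theorem 5.1, the character coalgebras determine the cohomology ring. We now prove the
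converse. The isomorphisms of rings will not be assumed natural. We therefore first construct
a test pair on which any ring isomorphism respects a prescribed finite set of maps.

\head{Notations and Conventions} Let $\mathscr S$ be the homotopy category of arrows
$U=(U_0\to U_1)$ of finite spectra, and $\mathscr D$ the derived category of arrows of
$R$-complexes. Both have the objectwise product. A chain pair $(C,B)$ is the cofibrant arrow
$B\to C$, so morphisms between chain pairs in $\mathscr D$ are homotopy classes of maps of
pairs. We use three standard facts of stable homotopy theory (see \cite[Part III]{Ad}),
applied to arrows.

(a) Taking chains is an exact monoidal functor $C\colon\mathscr S\to\mathscr D$.

(b) If $D$ is Spanier--Whitehead duality, then $U^\vee=(DU_1\to DU_0)$ is a monoidal
anti-involution of $\mathscr S$, and $C(U^\vee)$ is the arrow of cochain complexes of $U$.

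(c) After enough suspensions, finitely many objects and morphisms of $\mathscr S$ are
represented by finite based CW-pairs and maps of pairs.

Fix a finite pair $(X,A)$ with model $(\CC,\psi)$. Let ${\bf1}=(S^0\stackrel=\to S^0)$ and
${\bf a}=(S^0\to *)$. The augmentation $e\colon\CC\to C({\bf1})$ is a counit in $\mathscr D$.
Put
$$k^n(U)=\Hom_{\mathscr D}(\CC,\Sigma^nC(U)),\qquad
x\times y=(x\otimes y)\psi\in k^*(U\wedge U')$$
for $x\in k^*(U)$ and $y\in k^*(U')$. Thus $k^*({\bf1})=H^*(X)$ and $k^*({\bf a})=H^*(A)$.

For a finite pair ${\bf Y}=(Y,Y_0)$, let $Z({\bf Y})=X\times Y_0\cup A\times Y$. This is the
polyhedral product over two points. If ${\bf Y}$ is based, then $X$ is a retract of
$Z({\bf Y})$. The relative chain complex is
$C\otimes\w C_*(Y_0)+B\otimes\w C_*(Y)$. A cochain on it is the same as a map of arrows from
$B\to C$ to $\w C^*(Y)\to\w C^*(Y_0)$. So, naturally in ${\bf Y}$,
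\begin{equation}\label{pairing}
H^*(Z({\bf Y}))=H^*(X)\oplus k^*({\bf Y}^\vee).
\end{equation}
By Theorem 5.1, if $x\in k^*({\bf Y}_1^\vee)$ and $y\in k^*({\bf Y}_2^\vee)$ are pulled back
to $Z({\bf Y}_1\times{\bf Y}_2)$, their cup product is the pullback of $x\times y$ along
${\bf Y}_1\times{\bf Y}_2\to{\bf Y}_1\wedge{\bf Y}_2$. For a second pair $(X',A')$ we write
$\CC',\psi',e',k',Z'$.

\head{Lemma 7.1} {\it Let $U_i$ and $W_l$ be finitely many objects of $\mathscr S$, labelled
by pairwise distinct positive integers $n_i$ and $N_l$. For some pairs $i<j$, let a morphism
$f_{ij}\colon U_i\wedge U_j\to W_l$ be given, where $N_l=n_i+n_j$. For every $c\geqslant0$
there is a finite based pair ${\bf Y}$ of connected complexes with the following property.

If $(X,A)$ and $(X',A')$ are finite pairs of dimension at most $c$, then every isomorphism of
graded $R$-algebras $H^*(Z({\bf Y}))\to H^*(Z'({\bf Y}))$ induces graded isomorphisms
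$\Phi_i\colon k^*(U_i)\to k'^*(U_i)$ and $\Phi^l\colon k^*(W_l)\to k'^*(W_l)$ such that}
\begin{equation}\label{natural}
\Phi^l\big(f_{ij*}(x\times y)\big)=f_{ij*}(\Phi_ix\times\Phi_jy).
\end{equation}

\pf Choose $b\geqslant c$ such that $k^n(U_i)=k^n(W_l)=0$ for $|n|>b$, for all pairs of
dimension at most $c$. Let $L>3b+1$ be a large even integer. By (c), we can represent
$${\bf Y}_i=\Sigma^{Ln_i}U_i^\vee,\qquad{\bf Q}_l=\Sigma^{LN_l-1}W_l^\vee$$
by suspensions of connected finite pairs, say ${\bf Y}_i=\Sigma{\bf Y}_i^\circ$, and the
duals of the $f_{ij}$ by maps
${\bf Q}_l\to\Sigma({\bf Y}_i^\circ\wedge{\bf Y}_j^\circ)$. The generalized Whitehead product
\cite{Ar} gives a natural cofibre sequence
$$\Sigma({\bf Y}_i^\circ\wedge{\bf Y}_j^\circ)\to{\bf Y}_i\vee{\bf Y}_j\to
{\bf Y}_i\times{\bf Y}_j .$$
Compose the dual of $f_{ij}$ with its first map, and add the composites having the same
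source ${\bf Q}_l$. Let ${\bf Y}$ be the mapping cone of the resulting map
$\bigvee{\bf Q}_l\to\bigvee{\bf Y}_i$.

The modules $k^*({\bf Y}_i^\vee)$, $k^*((\Sigma{\bf Q}_l)^\vee)$ and $H^*(X)$ are
concentrated within distance $b$ of the degrees $Ln_i$, $LN_l$ and $0$ respectively. These
intervals are disjoint and not adjacent. By (\ref{pairing}) and the exact sequence of the
mapping cone,
$$H^n(Z({\bf Y}))=H^n(X)\oplus\bigoplus_ik^{n-Ln_i}(U_i)\oplus\bigoplus_lk^{n-LN_l}(W_l),$$
with at most one nonzero summand for each $n$. The same holds for $Z'$, with the same
intervals. A graded isomorphism therefore restricts to isomorphisms $\Phi_i$ and $\Phi^l$.

Fix one of the given pairs $i<j$. The collapse onto ${\bf Y}_i\vee{\bf Y}_j$ kills all the
other Whitehead products. So it extends to a map
$\kappa\colon{\bf Y}\to{\bf Y}_i\times{\bf Y}_j$. The induced map of quotients restricts on
$\Sigma{\bf Q}_l$ to the dual of $f_{ij}$, up to sign. Classes $x\in k^*(U_i)$ and
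$y\in k^*(U_j)$ on $Z({\bf Y})$ are pulled back by $\kappa$ from the two factors, because in
their degrees restriction to $\bigvee{\bf Y}_i$ is an isomorphism. Their product lies within
distance $2b$ of the degree $LN_l$, where only the summand of $W_l$ can be nonzero. Hence it
equals $\pm f_{ij*}(x\times y)$. The sign is the same for $Z$ and $Z'$, and (\ref{natural})
follows.\epf

\head{Theorem 7.2} {\it For finite CW-pairs $(X,A)$ and $(X',A')$, the following are
equivalent.

{\rm(1)} Their character coalgebras over $R$ are isomorphic.

{\rm(2)} In every polyhedral product, replacing any occurrences of $(X,A)$ by $(X',A')$ does
not change the isomorphism class of the graded $R$-algebra $H^*(\ZZ(K;\XA))$.

{\rm(3)} For every finite pair $(Y,Y_0)$, the graded $R$-algebras
$H^*(X\times Y_0\cup A\times Y)$ and $H^*(X'\times Y_0\cup A'\times Y)$ are isomorphic.}

\pf Theorem 5.1 gives (1)$\Rightarrow$(2), and (3) is a special case of (2). Assume (3), and
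let $c$ bound the dimensions. Suppose first that $X$ and $X'$ are connected.

{\it Step 1: the test data.} Let ${\bf x}=(A_+\to X_+)\in\mathscr S$. We identify
$C({\bf x})$ with $\CC$, so that the diagonal ${\bf x}\to{\bf x}\wedge{\bf x}$ induces
$\psi$. Take
$$U_1=U_2=U_3={\bf x},\qquad U_4={\bf1},\qquad W_0={\bf x}\wedge{\bf x},$$
with $(n_1,n_2,n_3,n_4)=(2,3,1,4)$ and $N_0=5$. Let $f_{12}$ be the identity and $f_{34}$ the
diagonal.

For each $0\leqslant q\leqslant c$, consider the two choices
$$(J,W)=\big(\Sigma^{-q}(X_+/X_+^{(q-1)}),\ \Sigma^q{\bf1}\big),\qquad
(J,W)=\big(\Sigma^{-q}(A_+/A_+^{(q-1)}),\ \Sigma^q{\bf a}\big),$$
where $X^{(q-1)}$ is the skeleton. The quotient map gives ${\bf x}\to J\wedge W$, with
adjoint $f\colon{\bf x}\wedge DJ\to W$. Number these choices by $j=1,\dots,2c+2$. For the
$j$-th choice, add the objects $U_{4+j}=DJ\wedge{\bf1}$ and $W_j=W$, with labels $10j$ and
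$10j+1$, and put $f_{3,4+j}=f$.

Apply Lemma 7.1 and (3). For $i=1,2,3$ we obtain morphisms
$$\varphi_i=\Phi_i({\rm id})\in k'^0({\bf x})=\Hom_{\mathscr D}(\CC',\CC).$$

{\it Step 2: $\varphi_3$ is an isomorphism.} Take the first choice of $(J,W)$ for some $q$.
The complex of chains of $DJ$ lies in degrees $\leqslant0$, and its top homology is $H^0(J)$.
As $X$ and $X'$ are connected, the maps $y\mapsto ye$ and $y\mapsto ye'$ identify $H^0(J)$
with $k^0(DJ\wedge{\bf1})$ and with $k'^0(DJ\wedge{\bf1})$.

Let $\bar y$ be the image of $y$ under the surjection $H^0(J)\to H^q(X)=k^0(W)$. By the
definition of $f$ and the counit identity, up to a fixed sign,
$$f_*({\rm id}\times ye)=\bar y,\qquad f_*(\varphi_3\times ye')=\varphi_3^*\bar y .$$
By (\ref{natural}), the isomorphism $\Phi^j\colon H^q(X)\to H^q(X')$ therefore has its image
inside the image of $\varphi_3^*$. So $\varphi_3^*\colon H^q(X)\to H^q(X')$ is a surjection
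between isomorphic finitely generated modules, and hence is bijective. The second choice of
$(J,W)$ gives the same conclusion for $H^q(A)\to H^q(A')$. Thus $\varphi_3$ is an isomorphism
in $\mathscr D$.

{\it Step 3: the coproducts.} We have $\Phi_4(e)=ue'$ for a unit $u\in R$. In $k^0(W_0)$ we
have
$$f_{12*}({\rm id}\times{\rm id})=\psi=f_{34*}({\rm id}\times e).$$
Applying $\Phi^0$ and (\ref{natural}) gives
\begin{equation}\label{isotopy}
(\varphi_1\otimes\varphi_2)\psi'=u\,\psi\varphi_3 .
\end{equation}
We finish as in Albert's argument that isotopic unital associative algebras are isomorphic.
Write $e\varphi_i=u_ie'$ with $u_i\in R$. By Step 2, $u_3$ is a unit. Composing
(\ref{isotopy}) with $e\otimes e$, $1\otimes e$ and $e\otimes1$ gives
$$u_1u_2=uu_3,\qquad u_2\varphi_1=u\varphi_3,\qquad u_1\varphi_2=u\varphi_3 .$$
So all the $u_i$ are units, and $\varphi_i=u_i\varphi$ for the isomorphism
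$\varphi=u_3^{-1}\varphi_3$. Now (\ref{isotopy}) reads
$(\varphi\otimes\varphi)\psi'=\psi\varphi$, which is (1).

{\it Step 4: several components.} In general, form the data of Step 1 for every component
$(X_a,A\cap X_a)$ of $(X,A)$. Multiply the labels of the different components by suitable
integers to make them all distinct, and apply Lemma 7.1 once to all these data. Since $Y$ and
$Y_0$ are connected, the components of $Z({\bf Y})$ are the spaces formed from the components
of $(X,A)$, and likewise for $Z'({\bf Y})$. An algebra isomorphism matches the primitive
idempotents of degree zero, so it gives a bijection of components and an algebra isomorphism
for each. Steps 2 and 3 apply to each of these. Their direct sum proves (1).\epf

\vspace{2mm}
For finite pairs over a field, Theorems 6.4 and 7.2 show that the long exact sequence with
its cup products is exactly what polyhedral products detect. Our last example shows that over
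$\zz$ it is not enough, even if all coefficients are used.

\head{Example 7.3} Let $R=\zz$ and $p\geqslant2$. Let $A=S^2\vee S^6\vee S^7$, and denote
both its cells and the inclusions of its spheres by $a,b,c$. Attach to $S^2\subset A$ the
reduced mapping cylinder of a map of degree $p$. This adds a $2$-cell $x$ and a $3$-cell $y$.
For $t=0,1$, obtain $X_t$ by also attaching an $8$-cell $z$ along
$$p\,c+t\,[a,b]\in\pi_7(A).$$
The two pairs have the same cellular chain pair $(C,B)$, with
$B=\langle1,a,b,c\rangle$, $dy=a-px$ and $dz=pc$.

Approximate the diagonal first on $A$, then on $A\cup z$, and then on $X_t$. For reasons of
degree, every cell of positive dimension other than $z$ is primitive, and
$$\psi_t(z)=z\otimes1+1\otimes z+u\,a\otimes b+v\,b\otimes a$$
for some integers $u,v$. Collapsing $S^7$ maps $A\cup z$ onto $S^2\vee S^6\vee S^8$ if $t=0$,
and onto $S^2\times S^6$ if $t=1$. Comparing cup products in $H^8(A\cup z)=\zz/p$ gives
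$u\equiv v\equiv t\pmod p$, once $b$ is suitably oriented. The homotopies of pairs
$c\mapsto a\otimes b$ and $c\mapsto b\otimes a$ change $u$ and $v$ by $p$. So we may take
$u=v=t$.

{\it The primary invariants agree.} The map $\psi_1-\psi_0$ vanishes on $B$ and has values in
$B\otimes B$. So $\psi_0$ and $\psi_1$ induce the same maps $B\to B\otimes B$ and
$C/B\to(C\otimes C)/(B\otimes B)$. As maps $C\to C\otimes C$ they are homotopic, by
$$c\mapsto x\otimes b+b\otimes x,\qquad z\mapsto y\otimes b+b\otimes y .$$
Hence the identity of $C$ identifies the long exact cohomology sequences of the two pairs for
all coefficients. It preserves the coefficient and Bockstein homomorphisms and all absolute
and relative cup products. It also preserves the Steenrod operations, because $[a,b]$
suspends to zero and so the identity of $C$ is induced by an equivalence of the suspended
pairs.

{\it The rings differ.} Let $K$ be two points and $Z_t=\ZZ(K;X_t,A)$. Its cells are the
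products of two cells of $X_t$, at least one of which lies in $A$. The cells of dimension $4$
are $aa,ax,xa$, and $H^4(Z_t)=\zz\xi$, where
$$\xi(aa)=p,\qquad\xi(ax)=\xi(xa)=1 .$$
The group $H^6(Z_t)$ is free on the classes $b_1,b_2$ dual to the cells $b1,1b$. By
Theorem 5.1, $\xi b_1$ and $\xi b_2$ are represented by $tp$ times the cochains dual to $za$
and $az$. So $H^4(Z_0)\cdot H^6(Z_0)=0$.

Suppose that $\xi b_1$ is the coboundary of a cochain $g$ in $Z_1$. We have
$$d(za)=p\,ca,\qquad d(cy)=-ca+p\,cx .$$
The first equation gives $g(ca)=\pm1$, and the second gives $g(ca)=p\,g(cx)$. This is
impossible. Thus $H^4(Z_1)\cdot H^6(Z_1)\neq0$, and the graded rings $H^*(Z_0;\zz)$ and
$H^*(Z_1;\zz)$ are not isomorphic.

\head{Remark} Examples 2.9 and 7.13 of \cite{Z1} were meant to show that the maps
$H^*(X)\to H^*(A)$ do not determine the ring. There $A=S^2\vee S^3$, and a $4$-cell is
attached along $\iota_3$ or along $\iota_3+\nu$, where $\nu\colon S^3\to S^2$ is the Hopf
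map. However, the self-equivalence of $A$ which fixes $S^2$ and sends $\iota_3$ to
$\iota_3+\nu$ makes these two pairs homotopy equivalent. So their polyhedral products have
isomorphic rings. Their coproducts differ by a term $\beta\mapsto\eta\eta$, which is the term
removed in Section 3. Example 7.3 proves the intended assertion in a stronger form.

\end{document}
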